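\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Grothendieck rings of periplectic Lie superalgebras via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Im, Reif and Serganova describing the ring of supercharacters of the periplectic Lie supergroup $P(n)$. The proof also shows that this ring is generated over $\Z$ by the determinant, its inverse, and the symmetric powers of the standard representation.
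\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Characters identify the Grothendieck ring of finite-dimensional representations of $GL(n)$ with the ring of symmetric Laurent polynomials in $n$ variables. There are two classical ways to see that every such polynomial is a virtual character. One can exhibit a basis of characters, the Schur polynomials, by means of the Weyl character formula. Alternatively, one can check that a few evident characters generate the ring, which is the fundamental theorem on symmetric polynomials. The second way requires no knowledge of the simple modules.

For a Lie superalgebra, one passes to the quotient of the Grothendieck ring by the relations $[\Pi M]=-[M]$, where $\Pi$ reverses parity. This quotient is called the ring of supercharacters. A.N. Sergeev and A.P. Veselov \cite{SV} determined it in the basic classical case: it is cut out of the ring of Weyl group invariants by a cancellation condition for each isotropic root.

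The periplectic Lie superalgebra $\mathfrak p(n)$ is not basic. The ring of supercharacters $J(P(n))$ of the corresponding supergroup was found by M.S. Im, S. Reif and V. Serganova.

\begin{theorem}[\cite{IRS}]\label{thm:main}
For every $n\geq 1$, the supercharacter map is an isomorphism from $J(P(n))$ onto
\[
J_n:=\left\{f\in\Z[x_1^{\pm1},\ldots,x_n^{\pm1}]^{S_n} : f|_{x_1=t,\ x_2=t^{-1}}\text{ does not depend on }t\right\}.
\]
\end{theorem}

For $n\leq 1$ the condition is void, so that $J_0=\Z$ and $J_1=\Z[x_1^{\pm1}]$.

The difficulty is to realize every element of $J_n$ as a virtual supercharacter. In \cite{IRS} this is reduced to the surjectivity of the homomorphism $J(P(n))\to J(P(n-2))$ given by the Duflo--Serganova functor. Surjectivity is then proved by filtering the ring and lifting the classes of thin Kac modules, with the help of the Euler characteristic formula of \cite{GS} and the translation functors of \cite{BDE}. Euler characteristics are also the basis of Reif's treatment of the queer supergroup \cite{R}.

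In this paper, we take the second of the two ways above. Set
\begin{equation}\label{eqn:generators}
d_n:=x_1\cdots x_n,\qquad H_n(z):=\prod_{j=1}^n\frac{1-zx_j^{-1}}{1-zx_j}=1+h_1z+h_2z^2+\cdots .
\end{equation}
These are the supercharacter of the determinant and the generating series for the supercharacters of the symmetric powers of the standard representation. Theorem~\ref{thm:main} is therefore a consequence of the following statement about polynomials.

\begin{theorem}\label{thm:generators}
The ring $J_n$ is generated by $d_n^{\pm1}$ and $h_1,h_2,\ldots$.
\end{theorem}

The proof is a single induction on $n$. The generators lift from $n-2$ variables to $n$ variables, so it suffices to treat a multiple $f$ of $\prod_{i<j}(x_ix_j-1)$. Once the factors involving $x_n$ are removed from $f$, the statement for $n-1$ variables applies. We then recover $f$ by Lagrange interpolation, and a partial fraction expansion shows that this operation stays within the ring generated by \eqref{eqn:generators}. No Kac modules, translation functors, sheaf cohomology or Duflo--Serganova functor are used, and no result of \cite{IRS} is assumed.

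Several ingredients have precedents. Subtracting a lift and then dividing by a product is the standard approach to rings with a cancellation property; see \cite{SV,HR,IRS}, as well as \cite{P} and its $K$-theoretic version \cite[Sec.~3]{IN}. Generators analogous to \eqref{eqn:generators} are known for $GL(m|n)$, see \cite{SV,S}. In \cite[Sec.~2, 3]{S}, Sergeev expands their generating function at both zero and infinity and removes one variable at a time, and we use both devices. Our identity \eqref{eqn:partial-fractions} is a variant of the identities of Ikeda and Naruse in \cite[Sec.~2.2]{IN}. Finally, the condition defining $J_n$ also describes the center of the affine BMW algebra. In that setting Daugherty, Ram and Virk \cite[Sec.~4]{DRV} formulated a description by differences of power sums, which corresponds to our generators after tensoring with $\Q$; see also \cite{M}. What we have not found in the literature is the interpolation step from $n-1$ to $n$ variables, and the resulting proof of Theorems~\ref{thm:main} and~\ref{thm:generators} over $\Z$.

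\subsection*{Structure of the paper}
Section~\ref{sec:periplectic} contains the small amount of representation theory that we need. In Section~\ref{sec:subring}, we prove two lemmas on the ring generated by \eqref{eqn:generators}. Both theorems are proved in Section~\ref{subsec:proof}. The Duflo--Serganova homomorphism and the Lie superalgebra $\mathfrak p(n)$ are treated as corollaries in Sections~\ref{subsec:ds} and~\ref{subsec:algebra}.

\section{The periplectic Lie superalgebra and its supercharacters}\label{sec:periplectic}

\subsection{The periplectic Lie superalgebra}
Let $V=\C^{n|n}$. The Lie superalgebra $\mathfrak p(n)\subseteq\mathfrak{gl}(V)$ consists of the block matrices
\[
\begin{pmatrix}A&B\\ C&-A^t\end{pmatrix},\qquad B^t=B,\quad C^t=-C.
\]
Its even part is $\mathfrak{gl}(n)$. Let $\mathfrak h$ be the subalgebra of diagonal matrices, and let $\varepsilon_i\in\mathfrak h^*$ be the $i$-th diagonal entry of $A$. The weights of $V_{\bar0}$ are the $\varepsilon_i$, and those of $V_{\bar1}$ are the $-\varepsilon_i$.

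A $P(n)$-module is a finite-dimensional $\Z_2$-graded $\mathfrak p(n)$-module on which the action of $\mathfrak{gl}(n)$ integrates to a rational action of $GL(n)$. Such a module is the direct sum of its weight spaces $M_\mu$, $\mu\in\Z^n$, and its supercharacter is
\[
\sch M:=\sum_{\mu\in\Z^n}(\sdim M_\mu)\,x_1^{\mu_1}\cdots x_n^{\mu_n}.
\]
It is symmetric, being the difference of the characters of the $GL(n)$-modules $M_{\bar0}$ and $M_{\bar1}$.

\subsection{The Grothendieck ring}
Let $J(P(n))$ be the Grothendieck ring of $P(n)$-modules modulo the relations $[\Pi M]=-[M]$. Then $\sch$ defines a ring homomorphism from $J(P(n))$ to $\Z[x_1^{\pm1},\ldots,x_n^{\pm1}]^{S_n}$. The next lemma is standard (cf.\ \cite[Prop.~4.2, 4.3]{SV}), and we include its proof for completeness.

\begin{lemma}\label{lem:easy}
The homomorphism $\sch$ is injective, and its image lies in $J_n$.
\end{lemma}

\begin{proof}
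Order the weights lexicographically. The zero weight space of $\mathfrak p(n)$ is $\mathfrak h$, so this gives a triangular decomposition $\mathfrak p(n)=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$. Let $L$ be a simple module with largest weight $\lambda$. By the PBW theorem, $\dim L_\lambda=1$, and up to parity $L$ is the unique simple quotient of the Verma module of highest weight $\lambda$. Hence the simple modules, taken up to parity, have supercharacters with distinct leading monomials. Their classes span $J(P(n))$, so $\sch$ is injective.

Now let $n\geq2$, and consider the odd element
\[
X=\begin{pmatrix}0&E_{12}+E_{21}\\ E_{21}-E_{12}&0\end{pmatrix}\in\mathfrak p(n).
\]
It is a sum of root vectors of weights $\pm(\varepsilon_1+\varepsilon_2)$, and $\frac12[X,X]$ is the element of $\mathfrak h$ with $A=E_{11}-E_{22}$. For a module $M$, the coefficient of $t^cx_3^{m_3}\cdots x_n^{m_n}$ in $\sch M|_{x_1=t,\,x_2=t^{-1}}$ is $\sdim N$, where $N$ is the sum of the $M_\mu$ with $\mu_1-\mu_2=c$ and $\mu_i=m_i$ for $i\geq3$. The operator $X$ preserves $N$, and its square acts on $N$ by $c$. If $c\neq0$, then $X$ is an odd automorphism of $N$, and so $\sdim N=0$.
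\end{proof}

From now on we identify $J(P(n))$ with its image.

\subsection{The determinant and the symmetric powers}
The functional $\tr A$ is half the supertrace, so it vanishes on brackets. It defines a one-dimensional even $P(n)$-module, on which $GL(n)$ acts by the determinant. This module and its dual have supercharacters $d_n$ and $d_n^{-1}$.

As a $GL(n)$-module, the supersymmetric power $S^kV$ is $\bigoplus_{a+b=k}S^aV_{\bar0}\otimes\bigwedge^bV_{\bar1}$, where the summand indexed by $(a,b)$ has the parity of $b$. Therefore $\sch S^kV=h_k$.

Let $\cA_n$ be the ring generated by $d_n^{\pm1}$ and the coefficients of $H_n(z)$. In particular, $\cA_0=\Z$. We have shown that
\begin{equation}\label{eqn:sandwich}
\cA_n\subseteq J(P(n))\subseteq J_n\qquad(n\geq1).
\end{equation}

\section{The ring $\cA_n$}\label{sec:subring}

\subsection{Changing the number of variables}
For $n\geq2$, define a ring homomorphism
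\[
ds_n:J_n\to J_{n-2},\qquad ds_n(f):=f|_{x_{n-1}=t,\ x_n=t^{-1}}.
\]
By the symmetry of $f$, the result does not involve $t$. It inherits from $f$ the symmetry and the cancellation condition in the variables $x_1,\ldots,x_{n-2}$, so it does lie in $J_{n-2}$.

\begin{lemma}\label{lem:rank}
For $n\geq2$, we have $ds_n(\cA_n)=\cA_{n-2}$ and $\cA_{n-1}\subseteq\cA_n[x_n^{\pm1}]$.
\end{lemma}

\begin{proof}
The map $ds_n$ sends $d_n$ to $d_{n-2}$ and $H_n(z)$ to $H_{n-2}(z)$, which gives the first claim. The second follows from
\[
d_{n-1}=d_nx_n^{-1},\qquad H_{n-1}(z)=H_n(z)\,\frac{1-zx_n}{1-zx_n^{-1}}
\]
by expanding in powers of $z$.
\end{proof}

\subsection{Partial fractions}
Let $u$ be a new variable, and put
\[
w_i:=\prod_{j\neq i}\frac{x_ix_j-1}{x_i-x_j}\qquad(1\leq i\leq n).
\]

\begin{lemma}\label{lem:sum}
If $\phi\in\cA_n[u^{\pm1}]$, then $\sum_{i=1}^nw_i\,\phi(x_i)\in\cA_n$.
\end{lemma}

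\begin{proof}
By linearity, it is enough to show that $q_k:=\sum_iw_ix_i^k$ lies in $\cA_n$ for every $k\in\Z$. Consider the following rational function of $u$ over the field $\Q(x_1,\ldots,x_n)$:
\[
F(u):=\prod_{j=1}^n\frac{ux_j-1}{u-x_j}=d_n\,H_n(u^{-1})=d_n^{-1}H_n(u)^{-1}.
\]
Since $H_n(0)=1$, the last two expressions show that the expansions of $F$ at $u=\infty$ and at $u=0$ both have coefficients in $\cA_n$.

Let $e=0$ if $n$ is even and $e=1$ if $n$ is odd. As $F(1)=(-1)^n$ and $F(-1)=1$, the function $F(u)-(-u)^e$ vanishes at $u=\pm1$. Its quotient by $u^2-1$ thus has only simple poles, at $x_1,\ldots,x_n$, with residues $w_1,\ldots,w_n$, and it vanishes at infinity. Hence
\begin{equation}\label{eqn:partial-fractions}
\frac{F(u)-(-u)^e}{u^2-1}=\sum_{i=1}^n\frac{w_i}{u-x_i}.
\end{equation}
The right-hand side expands as $\sum_{k\geq0}q_ku^{-k-1}$ at infinity and as $-\sum_{k<0}q_ku^{-k-1}$ at zero. Both expansions of the left-hand side have coefficients in $\cA_n$, because those of $(u^2-1)^{-1}$ have integer coefficients.
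\end{proof}

\section{The Grothendieck rings of $P(n)$ and $\mathfrak p(n)$}\label{sec:rings}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:generators}}\label{subsec:proof}
By Lemma~\ref{lem:easy} and \eqref{eqn:sandwich}, both theorems follow from the inclusion $J_n\subseteq\cA_n$.

\begin{proof}
We argue by induction on $n$. The cases $n=0,1$ are clear, since $d_1=x_1$. Let $n\geq2$ and $f\in J_n$. By induction and Lemma~\ref{lem:rank}, we have $ds_n(f)\in\cA_{n-2}=ds_n(\cA_n)$. After subtracting an element of $\cA_n$, we may therefore assume that $ds_n(f)=0$.

Then $f$ is divisible by $x_{n-1}x_n-1$, and by symmetry it is divisible by every $x_ix_j-1$ with $i<j$. These are pairwise non-associate primes of $\Z[x_1^{\pm1},\ldots,x_n^{\pm1}]$, so
\[
f=g\prod_{i<j}(x_ix_j-1),\qquad g\in\Z[x_1^{\pm1},\ldots,x_n^{\pm1}]^{S_n}.
\]
Regard
\[
\frac{x_n^{n-1}f}{\prod_{j<n}(x_nx_j-1)}=x_n^{n-1}\,g\prod_{i<j<n}(x_ix_j-1)
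\]
as a Laurent polynomial in $x_n$. Its coefficients are symmetric in $x_1,\ldots,x_{n-1}$, and for $n\geq3$ they are divisible by $x_1x_2-1$. So they belong to $J_{n-1}$, which is contained in $\cA_{n-1}$ by induction. By Lemma~\ref{lem:rank}, the displayed element is then equal to $\phi(x_n)$ for some $\phi\in\cA_n[u^{\pm1}]$.

Both $f$ and the coefficients of $\phi$ are symmetric. Interchanging $x_i$ and $x_n$ therefore gives
\[
\phi(x_i)=\frac{x_i^{n-1}f}{\prod_{j\neq i}(x_ix_j-1)}\qquad(1\leq i\leq n),
\]
and consequently
\[
\sum_{i=1}^nw_i\,\phi(x_i)=f\sum_{i=1}^n\frac{x_i^{n-1}}{\prod_{j\neq i}(x_i-x_j)}=f.
\]
For the last equality, compare the leading coefficients in the Lagrange interpolation formula $u^{n-1}=\sum_ix_i^{n-1}\prod_{j\neq i}\frac{u-x_j}{x_i-x_j}$. Lemma~\ref{lem:sum} now yields $f\in\cA_n$.
\end{proof}

\begin{example}
The proof is constructive. Let $n=3$ and $f=\prod_{i<j}(x_ix_j-1)$. Since $x_3^2(x_1x_2-1)=d_3x_3-x_3^2$, we may take $\phi=d_3u-u^2$. Expanding \eqref{eqn:partial-fractions} at infinity gives $q_1=d_3$ and $q_2=d_3h_1+1$. Thus $f=d_3q_1-q_2=d_3^2-d_3h_1-1$.
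\end{example}

\subsection{The Duflo--Serganova homomorphism}\label{subsec:ds}
The evaluation $ds_n$ is the map induced on supercharacters by the Duflo--Serganova functor, see \cite{HR} and \cite[Sec.~3]{IRS}. Its surjectivity, the main step in \cite{IRS}, now follows from Lemma~\ref{lem:rank} and the equality $J(P(n))=\cA_n$, with the convention $J(P(0))=\Z$.

\begin{corollary}
For $n\geq2$, we have $ds_n\bigl(J(P(n))\bigr)=J(P(n-2))$.
\end{corollary}

\subsection{The Lie superalgebra $\mathfrak p(n)$}\label{subsec:algebra}
Let $J(\mathfrak p(n))$ be the ring spanned by the supercharacters of all finite-dimensional $\mathfrak p(n)$-modules, computed from generalized weight spaces. For $a\in\C$, write $d_n^a$ for the supercharacter of the one-dimensional even module given by $a\tr A$. As in \cite[Sec.~5.2]{IRS}, twisting by these modules reduces the Lie superalgebra to the supergroup.

\begin{corollary}
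We have $J(\mathfrak p(n))=\bigoplus_ad_n^aJ_n$, where $a$ runs over a set of representatives of $\C/\Z$.
\end{corollary}

\begin{proof}
A finite-dimensional simple module is generated by a weight vector, say of weight $\lambda$. Hence $\mathfrak h$ acts on it diagonally, with weights in $\lambda+\Z^n$. Restriction to $\mathfrak{sl}(n)$ shows that $\lambda_i-\lambda_j\in\Z$ for all $i,j$. After a twist by $-\lambda_1\tr A$, all weights lie in $\Z^n$, and we obtain a $P(n)$-module. So $J(\mathfrak p(n))=\sum_ad_n^aJ_n$ by Theorem~\ref{thm:main}. The sum is direct, since different classes in $\C/\Z$ involve disjoint sets of weights.
\end{proof}

\end{document}
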